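\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\nab{\nabla}
\def\lam{\lambda}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Logarithmic blow up rate]{A logarithmic blow up rate for the critical norm of
axially symmetric Navier-Stokes flows with swirl of one sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 35Q30, 35B44 and 35B07.}

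\begin{abstract}
Let $v$ be a smooth axially symmetric solution of the three dimensional Navier-Stokes
equations whose initial angular velocity does not change sign. We show that a bound
$\|v\|_{L^\infty_tL^3_x}\le A$, $A\ge2$, implies the single exponential estimate
\[
|v(x,t)|\le t^{-1/2}\exp(CA^{33}).
\]
Moreover, if $v$ blows up at time $T_*$, then for all $t$ close to $T_*$,
\[
\sup_{s\le t}\|v(s)\|_{L^3}\ge c\,|\ln (T_*-t)|^{1/33}.
\]
The previous rates contain three iterated logarithms in general, and two under axial
symmetry. A rate with one logarithm is also obtained for swirl of both signs, under the
one sided condition $v_\theta\ge -C r^{-1}|\ln r|^{-\kappa}$ with any $\kappa>0$.

The proof combines the criticality of the vortex stretching terms with the conservation
of angular momentum, which takes the place of Carleman inequalities.
\end{abstract}

\maketitle
\tableofcontents

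\section{Introduction}

We consider the Navier-Stokes equations in the whole space $\reals^3$,
\be\label{ns}
\Delta v-(v\cdot\nab)v-\nab p-\pd_tv=0,\qquad \Div v=0 .
\ee
By a smooth solution on $[0,T]$ we mean one which lies in $C([0,T];H^m(\reals^3))$ for
every $m$. None of the constants in this paper depends on these Sobolev norms.
Let $r,\theta,x_3$ be the cylindrical coordinates and $e_r,e_\theta,e_3$ the associated
frame. The solution is axially symmetric if
\[
v=v_r(r,x_3,t)e_r+v_\theta(r,x_3,t)e_\theta+v_3(r,x_3,t)e_3 .
\]
The component $v_\theta$ is called the angular velocity, or swirl. We write
$b=v_re_r+v_3e_3$, which is divergence free. The angular momentum density
$\Gamma=rv_\theta$ vanishes on the axis and solves
\be\label{eqG}
\Delta\Gamma-(b\cdot\nab)\Gamma-\frac2r\pd_r\Gamma-\pd_t\Gamma=0 .
\ee
The vorticity $\om=\Curl v$ has the components
\[
\om_r=-\frac1r\pd_3\Gamma,\qquad \om_\theta=\pd_3v_r-\pd_rv_3,\qquad
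\om_3=\frac1r\pd_r\Gamma .
\]
The three quotients
\[
J=\frac{\om_r}{r},\qquad \Om=\frac{\om_\theta}{r},\qquad h=\frac{v_r}{r}
\]
are smooth across the axis \cite{LW}, and they satisfy (see \cite{CFZ}, \cite{HLL})
\be\label{eqJO}
\begin{cases}
\big(\Delta+\frac2r\pd_r\big)J-(b\cdot\nab)J+(\om_r\pd_r+\om_3\pd_3)h-\pd_tJ=0,\\[2pt]
\big(\Delta+\frac2r\pd_r\big)\Om-(b\cdot\nab)\Om-\frac{2v_\theta}{r}J-\pd_t\Om=0,\\[2pt]
\big(\Delta+\frac2r\pd_r\big)h=\pd_3\Om .
\end{cases}
\ee

This paper is about the speed at which a scaling invariant norm must grow before a
singularity. For norms above the critical scaling the question was answered by
J. Leray \cite{Le}. In particular, if $T_*<\infty$ is the maximal time of smoothness,
then
\be\label{leray}
\|v(t)\|_{L^\infty}\ge c\,(T_*-t)^{-1/2},\qquad t<T_* .
\ee
For the critical norm $L^3$, L. Escauriaza, G. Seregin and V. \v Sver\'ak \cite{ESS}
proved unboundedness by compactness and backward uniqueness; see also \cite{S}. Their
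argument gives no rate. T. Tao \cite{T} made it quantitative. He showed that
$\|v\|_{L^\infty_tL^3_x}\le A$ implies $|v|\le t^{-1/2}\exp\exp\exp(A^C)$, so that the
$L^3$ norm exceeds $(\ln\ln|\ln(T_*-t)|)^c$ along a sequence of times. For axially
symmetric solutions, S. Palasek \cite{P1} removed one exponential, and obtained the rate
$(\ln|\ln(T_*-t)|)^c$. W. O\.za\'nski and Palasek \cite{OP} reached the same rate for the
weak $L^3$ norm. Double logarithms also appear in the slightly supercritical criteria of
X. Pan \cite{Pan} and of H. Chen, T.-P. Tsai and T. Zhang \cite{CTZ}.

A singularity with the profile $|x|^{-1}$ would make the $L^3$ norm grow like a power of
a single logarithm, and it is natural to ask for a lower bound of this form.
T. Barker and C. Prange \cite{BP1} proved one for type I singularities, that is, when
the weak $L^3$ norm stays below a constant $A$. The coefficient of their logarithm is
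doubly exponentially small in $A$. Axially symmetric singularities are never of type I
(\cite{CSTY1}, \cite{CSTY2}, \cite{KNSS}, \cite{OP}), so their result does not
apply here. We are not aware of an earlier rate with a single logarithm, free of a type I
hypothesis, for any class of solutions whose regularity is open.

We obtain such a rate for axially symmetric solutions whose swirl has one sign. This
property is preserved by the flow, and it places no restriction on the size of the data.
Solutions without swirl are globally smooth (\cite{L}, \cite{UY}), but to our knowledge
this is not known for swirl of one sign.

Our starting point is the observation of Qi S. Zhang \cite{Z15}, which builds on the work
of H. Chen, D. Fang and T. Zhang \cite{CFZ}, that the vortex stretching terms are
critical when the swirl is regarded as a potential. It follows that $v$ is regular if
$|v_\theta|/r+v_\theta^2$ obeys a Hardy type inequality with a small constant, for
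example if $|\Gamma|\le C|\ln r|^{-k}$ with $k>2$. The exponent was lowered to $2$ by
Z. Lei and Zhang \cite{LZ17}, to $3/2$ by D. Wei \cite{W}, and to $5/4$, with a small
constant, by Palasek \cite{P2}. Lei and X. Ren \cite{LR} gave a local and quantitative
form of Wei's criterion. In these results the smallness of $\Gamma$ is a hypothesis.
Below it is deduced from information at the final time, measured as follows.

\begin{definition}\label{defm}
The concentration of a function $f$ on $\reals^3$ at the scale $R>0$ is
\[
m_R(f)=\frac1{R^2}\sup_{x\in\reals^3}\int_{B(x,R)}|f(y)|\,dy .
\]
We also write $f^-=\max\{-f,0\}$ and
$\|f\|_{3,\infty}=\sup_{\lam>0}\lam\,|\{|f|>\lam\}|^{1/3}\le\|f\|_{L^3}$.
\end{definition}

\begin{remark}\label{remm}
The quantity $m_R(v_\theta)$ is dimensionless. A function in $L^3$ cannot concentrate at
many scales:
\be\label{mL3}
\int_0^\infty m_R(f)^3\,\frac{dR}{R}\le C\|f\|_{L^3}^3 .
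\ee
If $f$ is axially symmetric, $\|f\|_{3,\infty}\le A$ and
$|f|\le C_0r^{-1}|\ln r|^{-\kappa}$ for $r<1/2$, with $\kappa>0$, then
\be\label{mlog}
m_R(f)\le C_\kappa C_0|\ln R|^{-\kappa}+CAR^{1/6},\qquad R\le 1/64 .
\ee
Both inequalities are checked at the end of Section 2.
\end{remark}

Our main results are the next two theorems. Reflection in a plane through the axis
changes the sign of $v_\theta$, so they also hold with the opposite sign.

\begin{theorem}\label{thmbound}
Let $v$ be a smooth axially symmetric solution of \eqref{ns} on $[0,T]$ with
$v_\theta(\cdot,0)\ge0$. Suppose $\sup_{t\le T}\|v(t)\|_{3,\infty}\le A$, where $A\ge2$.
Then, with an absolute constant $C$,
\be\label{bound1}
\|v(T)\|_{L^\infty}\le CA^{12}\,T^{-1/2}
\exp\big(CA^{30}\|v_\theta(T)\|_{L^3}^3\big).
\ee
In particular, if $\sup_{t\le T}\|v(t)\|_{L^3}\le A$, then
\be\label{bound2}
\|\nab^jv(T)\|_{L^\infty}\le T^{-(1+j)/2}\exp(C_jA^{33}),\qquad j=0,1,2,\dots
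\ee
\end{theorem}

\begin{theorem}\label{thmrate}
Let $v$ be a smooth axially symmetric solution of \eqref{ns} whose maximal time of
smoothness $T_*$ is finite. Suppose that, for some $C_0\ge0$ and $\kappa>0$,
\be\label{oneside}
v_\theta(x,t)\ge-\frac{C_0}{r|\ln r|^{\kappa}},\qquad r<1/2,\quad 0\le t<T_* .
\ee
Then there is $c_0=c_0(C_0,\kappa)>0$ such that, for all $t$ close enough to $T_*$,
\[
\sup_{s\le t}\|v(s)\|_{L^3}\ge c_0\,|\ln(T_*-t)|^{\gamma},\qquad
\gamma=\min\Big\{\frac1{33},\frac{\kappa}{10}\Big\}.
\]
If $v_\theta(\cdot,0)\ge0$, this holds with $\gamma=1/33$ and an absolute constant $c_0$.
\end{theorem}

As in \cite{BP2}, where the loss allowed is an iterated logarithm, a quantitative bound
at the critical level yields a supercritical regularity criterion.

\begin{corollary}\label{cor}
Let $v$ be a smooth axially symmetric solution on $[0,T_*)$, $T_*<\infty$, with
$v_\theta(\cdot,0)\ge0$. If
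\[
\sup_{t<T_*}\int_{\reals^3}\frac{|v|^3}{\ln^{\sigma}(e+|v|)}\,dx<\infty
\]
for some $0\le\sigma<1/11$, then $v$ extends smoothly beyond $T_*$.
\end{corollary}

All three statements come from the following criterion at one scale. It makes no
assumption on the sign of the swirl, and its constants are polynomial in $A$.

\begin{theorem}\label{thmscale}
There are absolute constants $c_*,C_*>0$ with the following property. Let $v$ be a smooth
axially symmetric solution on $[0,T]$ with $\sup_{t\le T}\|v(t)\|_{3,\infty}\le A$,
$A\ge2$. Suppose that for one radius $R\le\sqrt T$,
\be\label{mu}
\mu\equiv m_R\big(v_\theta(T)\big)+\sup_{T-R^2\le t\le T}m_R\big(v_\theta^-(t)\big)
\le c_*A^{-10}.
\ee
Then $\|v(T)\|_{L^\infty}\le C_*A^{12}/R$.
\end{theorem}

\begin{remark}
We do not obtain a single logarithm for arbitrary swirl. Without a condition such as
\eqref{oneside}, the positive and negative parts of $\Gamma$ may cancel each other before
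time $T$, and we do not improve on the rate of \cite{P1}, \cite{OP}. The exponents above
have not been optimized.
\end{remark}

The proofs occupy the next section. We use $C$ and $c$ for positive absolute constants
which may change from line to line. Integrals without a domain are taken over
$\reals^3$ with respect to $dx=2\pi r\,dr\,dx_3$, and $\|\cdot\|_q$ is the norm of
$L^q(\reals^3)$. We put $D_a=\{r\le a,\ |x_3|\le a\}$.

Here is why one exponential disappears. In \cite{T} and \cite{P1}, a large velocity at
time $T$ forces the vorticity to concentrate at earlier times, on every larger scale.
Carleman inequalities carry each of these concentrations forward to time $T$, but only a
fraction which is exponentially small in $A$ is shown to survive. Exponentially many
scales are then needed to exceed the $L^3$ bound. The criticality of \eqref{eqJO} tells
us more, namely that it is the swirl which has to concentrate. The term
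$\frac2r\pd_r\Gamma$ in \eqref{eqG} integrates to zero, so the axis does not absorb
angular momentum. When $\Gamma$ has one sign it can only be moved and diluted, and under
a critical bound on the drift the dilution is polynomial in $A$. Polynomially many scales
therefore suffice.

\section{Proof of the theorems}

Theorem \ref{thmscale} is proven in five steps, and the other statements are deduced in
a sixth. Throughout Steps 1 to 5, $v$ is a smooth axially symmetric solution with
$\|v(t)\|_{3,\infty}\le A$ at all times under consideration, and $A\ge2$. This bound and
the function $\Gamma$ are invariant under the scaling $v\mapsto\lam v(\lam x,\lam^2t)$.

We need four standard facts. For measurable sets $E$ and for $f\in H^1(\reals^3)$,
\be\label{weak}
\int_E|v|\le CA|E|^{2/3},\qquad \int_E|v|^2\le CA^2|E|^{1/3},
\ee
\be\label{form}
\big\|\,|v|f\big\|_2\le CA\|\nab f\|_2 .
\ee
The latter is H\"older's inequality in Lorentz spaces together with the embedding
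$\dot H^1\subset L^{6,2}$; see \cite{O}. By the boundedness of the Riesz transforms,
\be\label{press}
\|p(t)\|_{L^{3/2,\infty}}\le CA^2 .
\ee
Finally, by the smoothing of bounded mild solutions \cite[Proposition 4.1]{KNSS},
\be\label{smooth}
|v|\le\Lambda\ \text{ on }\ \reals^3\times[t-\Lambda^{-2},t]
\quad\Longrightarrow\quad \|\nab^jv(t)\|_\infty\le C_j\Lambda^{1+j}.
\ee

\medskip
{\it Step 1. A local energy estimate for $J$ and $\Om$ with polynomial constants.}

This step follows the scheme of \cite{Z15}. There the terms containing derivatives of the
cut off function are bounded because the solution is regular on their support. We need
to bound them by powers of $A$.

\begin{lemma}\label{lemcrit}
There is an absolute constant $\lam_1\in(0,1)$ such that the following holds. Let $v$ be
defined on $[-1,0]$, and suppose that at each time
\be\label{fbc}
\int\Big(\frac{|v_\theta|}{r}+v_\theta^2\Big)\psi^2\le\lam_1\int|\nab\psi|^2
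\ee
for all axially symmetric Lipschitz functions $\psi$ supported in $D_1$. Then
$\|b(\cdot,0)\|_{L^6(D_{1/4})}\le CA^4$.
\end{lemma}

{\it step 1.1. The local dissipation.} Put $G(t)=\|\nab v(t)\|_{L^2(D_1)}$. Let $\zeta(x)$
be a cut off function supported in $B(0,3)$ and equal to $1$ on $D_1$. Testing \eqref{ns}
with $v\zeta^2$ gives
\[
\frac12\frac{d}{dt}\|v\zeta\|_2^2+\|\nab(v\zeta)\|_2^2
=\int|v|^2|\nab\zeta|^2+\int(|v|^2+2p)\,\zeta v\cdot\nab\zeta .
\]
By \eqref{press}, the norm of $|v|^2+2p$ in $L^{6/5}(B(0,3))$ is at most $CA^2$. By
\eqref{weak} and the Sobolev inequality, the right hand side is at most
$CA^2+CA^2\|\nab(v\zeta)\|_2$. Since $\|v\zeta\|_2\le CA$ at $t=-1$, we get
\be\label{diss}
\int_{-1}^0G(t)^2\,dt\le CA^4 .
\ee

{\it step 1.2. The drift and the cut off terms.} Let $\eta$ be smooth and nonincreasing
on $[0,\infty)$, with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on $[1,\infty)$. Define
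\[
\chi=(1+t)\,\eta(r)\,\eta(|x_3|),\qquad \phi=\chi^2,\qquad
Y^2=\|\nab(J\phi)\|_2^2+\|\nab(\Om\phi)\|_2^2 .
\]
Let $F$ stand for $J$ or $\Om$. Note that $|rF|\le C|\nab v|$ and $|h|\le|\nab v|$. An
integration by parts in $r$ shows
\[
\int F^2\chi^2=-\frac12\int r\,\pd_r(F^2\chi^2)
=-\int rF\,\pd_r(F\phi)+\int rF^2\chi\,\pd_r\chi .
\]
The last integral is nonpositive. Hence
\be\label{interp}
\|J\chi\|_2^2+\|\Om\chi\|_2^2\le CGY .
\ee

We test the first two equations of \eqref{eqJO} with $J\phi^2$ and $\Om\phi^2$. We use
$\Div b=0$ and
\[
\int\frac2r\,\pd_rF\,F\phi^2=-2\pi\int_{\reals}(F\phi)^2\big|_{r=0}\,dx_3
-\int F^2\,\frac2r\,\phi\,\pd_r\phi .
\]
Dropping the term on the axis, which has the favorable sign, we find
\be\label{enF}
\begin{aligned}
&\frac12\frac{d}{dt}\|F\phi\|_2^2+\|\nab(F\phi)\|_2^2\\
&\qquad\le\int F^2\Big(\phi\,\pd_t\phi+|\nab\phi|^2-\frac2r\phi\,\pd_r\phi\Big)
+\int F^2\phi\,b\cdot\nab\phi+T_F,
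\end{aligned}
\ee
where
\[
T_J=\int(\om_r\pd_rh+\om_3\pd_3h)\,J\phi^2,\qquad
T_\Om=-\int\frac{2v_\theta}{r}\,J\Om\,\phi^2 .
\]
The first integral on the right of \eqref{enF} is at most $C\|F\chi\|_2^2$. By
\eqref{form} and $|\nab\phi|\le C\chi$, the second is at most
\[
CA\|\nab(F\phi)\|_2\|F\chi\|_2\le\frac14\|\nab(F\phi)\|_2^2+CA^2\|F\chi\|_2^2 .
\]
We add the inequalities for $J$ and $\Om$, and apply \eqref{interp} and Young's
inequality. This yields
\be\label{ensum}
\frac12\frac{d}{dt}\big(\|J\phi\|_2^2+\|\Om\phi\|_2^2\big)+\frac12Y^2
\le CA^4G^2+T_J+T_\Om .
\ee

{\it step 1.3. A local bound for $\nab^2h$.} The global version of this bound is due to
\cite{HLL} and \cite{MZ}. Test the third equation of \eqref{eqJO} with $-h\chi^2$. The
term on the axis again has the favorable sign, and we obtain, using \eqref{interp},
\be\label{gradh}
\|\chi\nab h\|_2\le C\|\Om\chi\|_2+C\|h\|_{L^2(D_1)}\le C(Y+G).
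\ee
The function $H=h\phi$ is smooth, axially symmetric and compactly supported, and
\[
\Big(\Delta+\frac2r\pd_r\Big)H=\pd_3(\Om\phi)-\Om\,\pd_3\phi+2\nab\phi\cdot\nab h
+h\Big(\Delta+\frac2r\pd_r\Big)\phi .
\]
By \eqref{interp} and \eqref{gradh}, the right hand side has $L^2$ norm at most $C(Y+G)$.
On the other hand, since $\pd_rH=0$ on the axis,
\[
\int\Delta H\,\frac{\pd_rH}{r}=\int\Big(\frac{\pd_rH}{r}\Big)^2
+\pi\int_{\reals}(\pd_3H)^2\big|_{r=0}\,dx_3\ge0 .
\]
Therefore $\|\nab^2H\|_2=\|\Delta H\|_2\le\|(\Delta+\frac2r\pd_r)H\|_2\le C(Y+G)$.
Writing $\phi\nab h=\nab H-h\nab\phi$ and using \eqref{gradh} once more, we arrive at
\be\label{hess}
\|\nab(\phi\nab h)\|_2\le C(Y+G).
\ee

{\it step 1.4. The stretching terms.} By \eqref{fbc} with $\psi=J\phi$ and
$\psi=\Om\phi$,
\[
|T_\Om|\le\int\frac{|v_\theta|}{r}\big[(J\phi)^2+(\Om\phi)^2\big]\le\lam_1Y^2 .
\]
In $T_J$ we move the derivatives off $\Gamma$. The second derivatives of $h$ cancel, and
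there is no boundary term because $\Gamma=0$ on the axis:
\begin{align*}
T_J&=2\pi\iint(\pd_r\Gamma\,\pd_3h-\pd_3\Gamma\,\pd_rh)\,J\phi^2\,dr\,dx_3\\
&=\int v_\theta\big[\pd_rh\,\pd_3(J\phi^2)-\pd_3h\,\pd_r(J\phi^2)\big].
\end{align*}
Now $\nab(J\phi^2)=\phi\,[\nab(J\phi)+J\nab\phi]$. By \eqref{fbc} with
$\psi=|\phi\nab h|$, and by \eqref{hess} and \eqref{interp},
\[
|T_J|\le\|v_\theta\,\phi\nab h\|_2\big(\|\nab(J\phi)\|_2+\|J\nab\phi\|_2\big)
\le C\sqrt{\lam_1}\,(Y^2+G^2).
\]
We fix $\lam_1$ so that $\lam_1+C\sqrt{\lam_1}\le1/2$. Then the terms with $Y^2$ are
absorbed in \eqref{ensum}. As $\phi=0$ at $t=-1$, integration in time and \eqref{diss}
give $\|\Om(\cdot,0)\|_{L^2(D_{1/2})}\le CA^4$.

Finally $\Div b=0$ and $\Curl b=r\Om e_\theta$. If $\xi$ is a cut off function supported
in $D_{1/2}$ and equal to $1$ on $D_{1/4}$, then at $t=0$,
\[
\|\xi b\|_6\le C\|\Curl(\xi b)\|_2+C\|\Div(\xi b)\|_2
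\le C\|\Om\|_{L^2(D_{1/2})}+C\|b\|_{L^2(D_{1/2})} .
\]
The right hand side is at most $CA^4$, which proves Lemma \ref{lemcrit}.

\medskip
{\it Step 2. A large velocity requires a large angular momentum near the axis.}

Related criteria, in terms of local energy quantities, can be found in \cite{LR}.

\begin{lemma}\label{lemsmall}
There is an absolute constant $c_1>0$ such that, with $\e=c_1(\ln A)^{-2}\le1$, the
following holds. If $v$ is defined on $[T-\ell^2,T]$ and $|\Gamma|\le\e$ on
$\{r\le\ell\}\times[T-\ell^2,T]$, then $\|v(T)\|_\infty\le CA^8/\ell$.
\end{lemma}

After scaling and translating we may take $\ell=1$ and the time interval $[0,1]$. Let
$N=C_2A^8$, where the absolute constant $C_2\ge1$ is chosen below. The function
$\sqrt t\,|v(x,t)|$ attains its maximum at some point $(x_0,t_0)$. It is enough to show
that this maximum is less than $2N$.

Suppose not, and put $\Lambda=|v(x_0,t_0)|$. Then $|v|\le2\Lambda$ for
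$t_0/2\le t\le t_0$, and the length $\ell_0=N/\Lambda$ satisfies
$\ell_0\le\sqrt{t_0}/2$. We translate in $x_3$ and $t$ so that $x_0$ has height zero and
$t_0$ becomes $0$, and we rescale so that $\ell_0$ becomes $1$. Keeping the same letters,
we have a solution on $[-2,0]$ with
\[
|v|\le2N,\qquad |v(x_0,0)|=N,\qquad |\Gamma|\le\e\ \text{ for }r\le1 .
\]
By \eqref{smooth}, $|\nab v|\le C_1N^2$ on $[-1,0]$, with an absolute constant
$C_1\ge1$. Since $|v_\theta|/r\le|\nab v|$,
\be\label{vth}
|v_\theta|\le\min\{C_1N^2r,\ \e/r\},\qquad r\le1,\quad -1\le t\le0 .
\ee

We first verify \eqref{fbc}. If $\psi=0$ for $r\ge1$, the Cauchy-Schwarz inequality gives
\[
\psi(r,x_3)^2\le\ln\frac1r\int_0^1|\pd_r\psi(s,x_3)|^2\,s\,ds .
\]
Also $v_\theta^2\le|v_\theta|/r$ for $r\le1$. Thus the left hand side of \eqref{fbc} is at
most $\lam\int|\nab\psi|^2$, where, splitting the integral at $r=N^{-2}$,
\[
\lam=2\int_0^1\min\{C_1N^2r,\ \e/r\}\ln\frac1r\,dr\le\frac CN+4\e(\ln N)^2 .
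\]
Note that $\ln N\le(8+2\ln C_2)\ln A$. So $\lam\le\lam_1$ if $C_2$ is large and $c_1$ is
small in terms of $C_2$. Lemma \ref{lemcrit} now gives
\be\label{upper}
\|b(\cdot,0)\|_{L^6(D_{1/4})}\le CA^4,
\ee
with $C$ independent of $C_2$ and $c_1$.

Next we bound the same norm from below. Let $\delta=1/(2C_1N)$, and let $r_0$ be the
distance from $x_0$ to the axis. We have $|v(\cdot,0)|\ge N/2$ on $B(x_0,\delta)$, hence
on the solid obtained by rotating this ball about the axis. That solid has volume at
least $r_0\delta^2$. The weak $L^3$ bound forces $r_0\le CA^3/N$, so
$B(x_0,\delta)\subset D_{1/4}$ when $C_2$ is large. By \eqref{vth},
$v_\theta^2\le C_1\e N^2\le N^2/16$ on this ball if $c_1$ is small. Consequently
$|b(\cdot,0)|\ge N/4$ there, and
\[
\|b(\cdot,0)\|_{L^6(D_{1/4})}\ge cN\delta^{1/2}\ge cN^{1/2}=c\,C_2^{1/2}A^4 .
\]
This contradicts \eqref{upper} for large $C_2$. We fix $C_2$ first and $c_1$ afterwards,
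and Lemma \ref{lemsmall} is proven.

\medskip
{\it Step 3. Following the angular momentum backward in time.}

This is the only step in which the sign of the swirl plays a role.

\begin{lemma}\label{lemmass}
Let $0<\tau\le R^2\le T$, let $\mu$ be defined as in \eqref{mu}, and let $x_0$ be a point
on the axis. Then
\[
\int_{B(x_0,R)}|\Gamma(x,t)|\,dx\le C\Big(\mu R^3+\frac{A^3\tau^2}{R}\Big),
\qquad T-\tau\le t\le T .
\]
\end{lemma}

We use the weight $\Phi(x)=\exp\big(-\sqrt{1+|x-x_0|^2/R^2}\,\big)$. It is axially
symmetric, it is bounded below by $e^{-2}$ on $B(x_0,R)$, and
\[
r\Phi\le CR,\qquad |\nab\Phi|\le\frac{\Phi}{R},\qquad
|\Delta\Phi|+\Big|\frac{\pd_r\Phi}{r}\Big|\le\frac{C\Phi}{R^2}.
\]
Covering $\reals^3$ by the balls of radius $R$ centered on the lattice
$x_0+R\mathbb Z^3$, we see that $\int r|f|\Phi\le CR^3m_R(f)$ for every $f$. Define
\[
M(t)=\int\Gamma(x,t)\Phi\,dx+2\sup_{T-\tau\le s\le T}\int\Gamma^-(x,s)\Phi\,dx .
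\]
Since $|\Gamma|=\Gamma+2\Gamma^-$, we have
\be\label{Mprop}
\int|\Gamma(x,t)|\Phi\,dx\le M(t)\quad\text{on }[T-\tau,T],\qquad M(T)\le C\mu R^3 .
\ee
As $\Gamma$ vanishes on the axis,
\[
\int\frac2r\,\pd_r\Gamma\,\Phi=4\pi\iint\pd_r\Gamma\,\Phi\,dr\,dx_3
=-\int\Gamma\,\frac2r\,\pd_r\Phi .
\]
So \eqref{eqG} gives the conservation law
\[
M'(t)=\int\Gamma\Big(b\cdot\nab\Phi+\Delta\Phi+\frac2r\pd_r\Phi\Big),
\]
and therefore
\[
|M'(t)|\le\frac1R\int|b|\,|\Gamma|\,\Phi+\frac{C}{R^2}M(t).
\]
We split the drift according to its size. The set $E=\{x:|v(x,t)|>R/\tau\}$ has measure
at most $(A\tau/R)^3$. By \eqref{weak} and \eqref{Mprop},
\[
\int|b|\,|\Gamma|\,\Phi\le\frac R\tau M(t)+CR\int_E|v|^2
\le\frac R\tau M(t)+CA^3\tau .
\]
Because $\tau\le R^2$, it follows that
\[
|M'(t)|\le\frac C\tau M(t)+\frac{CA^3\tau}{R},\qquad T-\tau\le t\le T .
\]
Gronwall's inequality, run backward from $T$ over an interval of length $\tau$, yields
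$M(t)\le CM(T)+CA^3\tau^2/R$. In view of \eqref{Mprop}, this proves Lemma \ref{lemmass}.

\medskip
{\it Step 4. A mean value inequality for $\Gamma$.}

Moser's iteration has been applied to \eqref{eqG} with critical drifts in \cite{CSTY1} and
\cite{LZ11}. We go through it to record the dependence on $A$, which disappears if the
cylinder is widened by the factor $A$.

\begin{lemma}\label{lemmoser}
Let $0<\tau\le T$, and let $x_0$ be a point on the axis. Then for
$|x-x_0|\le\sqrt\tau$ and $T-\tau/2\le t\le T$,
\[
|\Gamma(x,t)|\le C\tau^{-3/2}\sup_{T-\tau\le s\le T}
\int_{B(x_0,A\sqrt\tau)}|\Gamma(y,s)|\,dy .
\]
\end{lemma}

By scaling, let $\tau=1$. Put $Q_s=B(x_0,sA)\times[T-s,T]$. Given $1/2\le s<s'\le1$, write
$\delta=s'-s$. Choose a cut off function $0\le\chi\le1$ which equals $1$ on $Q_s$,
vanishes on the parabolic boundary of $Q_{s'}$, is a nonincreasing function of $|x-x_0|$
at each time, and satisfies $|\nab\chi|\le C/(A\delta)$ and $|\pd_t\chi|\le C/\delta$.
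For $k\ge1$ let $w=|\Gamma|^k$, and test \eqref{eqG} with
$k|\Gamma|^{2k-2}\Gamma\chi^2$. Since $(2k-1)/k\ge1$ and $w=0$ on the axis,
\[
\frac12\frac{d}{dt}\|w\chi\|_2^2+\|\nab(w\chi)\|_2^2
\le\int w^2\Big(\chi\,\pd_t\chi+|\nab\chi|^2+\frac2r\chi\,\pd_r\chi
+\chi\,b\cdot\nab\chi\Big).
\]
Here $\pd_r\chi\le0$. By \eqref{form}, the contribution of the drift is at most
$\frac12\|\nab(w\chi)\|_2^2+CA^2\|w\nab\chi\|_2^2$. Hence
\[
\sup_t\|w\chi\|_2^2+\iint|\nab(w\chi)|^2\,dx\,dt\le\frac{C}{\delta^2}\iint_{Q_{s'}}w^2,
\]
with $C$ independent of $k$ and $A$. The parabolic Sobolev inequality on $\reals^3$ turns
this into $\|w\|_{L^{10/3}(Q_s)}\le C\delta^{-1}\|w\|_{L^2(Q_{s'})}$. Iterating with
$k=(5/3)^j$, $j=0,1,\dots$, on shrinking cylinders between $Q_{s'}$ and $Q_s$, we get
\[
\sup_{Q_s}|\Gamma|\le C\delta^{-5/2}\|\Gamma\|_{L^2(Q_{s'})}
\le\frac12\sup_{Q_{s'}}|\Gamma|+C\delta^{-5}\|\Gamma\|_{L^1(Q_1)} .
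\]
This holds for all $1/2\le s<s'\le1$, and $\Gamma$ is bounded on $Q_1$. The standard
absorption lemma \cite[Lemma 4.3]{HL} then gives
$\sup_{Q_{1/2}}|\Gamma|\le C\|\Gamma\|_{L^1(Q_1)}$. As $A/2\ge1$, Lemma \ref{lemmoser}
follows.

\medskip
{\it Step 5. Proof of Theorem \ref{thmscale}.}

Let $K\ge A$ and $\tau=R^2/K^2$. Then $B(x_0,A\sqrt\tau)\subset B(x_0,R)$. Applying
Lemmas \ref{lemmass} and \ref{lemmoser} at every point $x_0$ of the axis, we find an
absolute constant $C_3\ge1$ such that
\[
|\Gamma|\le C_3\Big(K^3\mu+\frac{A^3}{K}\Big)\qquad\text{on }
\{r\le\sqrt\tau\}\times[T-\tau/2,T].
\]
Let $\e=c_1(\ln A)^{-2}$ be as in Lemma \ref{lemsmall}, and take $K=2C_3A^3/\e$. The
second term is then $\e/2$. By \eqref{mu}, the first term is at most
\[
8C_3^4A^9\e^{-3}\,c_*A^{-10}=8C_3^4\,c_1^{-4}\,c_*\,\frac{(\ln A)^8}{A}\;\e ,
\]
which is at most $\e/2$ for all $A\ge2$ if $c_*$ is a small absolute constant. So Lemma
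\ref{lemsmall} applies with $\ell=\sqrt{\tau/2}$. Since $K\le CA^4$, it gives
\[
\|v(T)\|_\infty\le\frac{CA^8K}{R}\le\frac{C_*A^{12}}{R}. \qquad\qquad\Box
\]

\medskip
{\it Step 6. Proofs of Theorems \ref{thmbound} and \ref{thmrate} and of Corollary
\ref{cor}.}

The sign of the swirl is preserved. Indeed, $v_\theta$ solves
\[
\Delta v_\theta-(b\cdot\nab)v_\theta-\Big(\frac1{r^2}+h\Big)v_\theta-\pd_tv_\theta=0
\]
for $r>0$, it tends to zero at the axis and at infinity, and $h$ is bounded on compact
time intervals. By the maximum principle, $v_\theta(\cdot,0)\ge0$ implies
$v_\theta\ge0$ as long as $v$ is smooth.

{\it step 6.1. Theorem \ref{thmbound}.} Here $\mu=m_R(v_\theta(T))$. Put
$B=\|v_\theta(T)\|_3$. If $m_R(v_\theta(T))>c_*A^{-10}$ for all $R$ in an interval
$[\rho,\sqrt T]$, then \eqref{mL3} gives
\[
c_*^3A^{-30}\ln(\sqrt T/\rho)\le CB^3 .
\]
Hence, with a suitable absolute constant $C$, \eqref{mu} holds for some radius $R$ with
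\[
\sqrt T\exp(-1-CA^{30}B^3)\le R\le\sqrt T .
\]
Theorem \ref{thmscale} now yields \eqref{bound1}.

If $\sup_{t\le T}\|v(t)\|_3\le A$, we apply \eqref{bound1} at each time of $[T/2,T]$ and
obtain $|v|\le T^{-1/2}\exp(CA^{33})$ on this interval. Then \eqref{bound2} follows from
\eqref{smooth}.

{\it step 6.2. Theorem \ref{thmrate}.} Let $t$ be close to $T_*$, so that
$L=|\ln(T_*-t)|$ is large, and put $A=c_0L^\gamma$. The constant $c_0$ is chosen below,
and $L$ is then taken so large that, among other things, $A\ge2$. Suppose that
$\sup_{s\le t}\|v(s)\|_3\le A$. Consider the radii
\[
e^{-L/4}\le R\le e^{-L/8}.
\]
For large $L$ they satisfy $R\le\min\{\sqrt t,1/64\}$. By \eqref{leray} they also satisfy
\[
\frac{C_*A^{12}}{R}\le C_*A^{12}e^{L/4}<c\,e^{L/2}\le\|v(t)\|_\infty .
\]
So by Theorem \ref{thmscale}, condition \eqref{mu}, with $T=t$, fails for every such $R$.
On the other hand, \eqref{oneside}, \eqref{mlog} and $10\gamma\le\kappa$ show that
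\[
A^{10}\sup_{s\le t}m_R\big(v_\theta^-(s)\big)
\le 8^\kappa C_\kappa C_0\,c_0^{10}+CA^{11}e^{-L/48}\le\frac{c_*}{2},
\]
if $c_0$ is small in terms of $C_0$ and $\kappa$, and $L$ is large. Therefore
$m_R(v_\theta(t))\ge\frac12c_*A^{-10}$ for all these radii. By \eqref{mL3},
\[
c\,A^{-30}L\le\|v_\theta(t)\|_3^3\le A^3 .
\]
This says $cL\le c_0^{33}L^{33\gamma}\le c_0^{33}L$, which is false for small $c_0$. The
lower bound is proven. If $v_\theta(\cdot,0)\ge0$, we may take $C_0=0$ and $\kappa=1$.

{\it step 6.3. Corollary \ref{cor}.} For $T_*/2\le T<T_*$ put
$\Lambda=e+\sup_{t\le T}\|v(t)\|_\infty$. In this paragraph $C$ may depend on $v$ and
$T_*$, but not on $T$. By hypothesis, $\sup_{t\le T}\|v(t)\|_3^3\le C(\ln\Lambda)^\sigma$.
We apply \eqref{bound2} with $j=0$ at each time of $[T_*/2,T]$. Since $v$ is bounded on
$[0,T_*/2]$, this gives
\[
\ln\Lambda\le C+C(\ln\Lambda)^{11\sigma}.
\]
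As $11\sigma<1$, $\Lambda$ is bounded independently of $T$. By \eqref{leray}, the solution
does not blow up at $T_*$. \qed

\medskip
It remains to check the two inequalities of Remark \ref{remm}. Let $f^*$ be the decreasing
rearrangement of $|f|$, and let $s=|B(0,R)|$. Then
$m_R(f)\le Cs^{-2/3}\int_0^sf^*(u)\,du$. By Hardy's inequality,
\[
\int_0^\infty m_R(f)^3\,\frac{dR}{R}
\le C\int_0^\infty\Big(\frac1s\int_0^sf^*(u)\,du\Big)^3ds\le C\|f\|_3^3 ,
\]
which is \eqref{mL3}.

For \eqref{mlog}, let $R\le1/64$, and suppose first that $x$ lies within distance
$\sqrt R$ of the axis. On $B(x,R)$ we have $r\le2\sqrt R\le1/4$ and
$|\ln r|\ge\frac13|\ln R|$. Since $\int_{B(x,R)}r^{-1}\le CR^2$, we get
\[
\int_{B(x,R)}|f|\le C\,3^\kappa C_0R^2|\ln R|^{-\kappa}.
\]
If $x$ is farther from the axis, then $B(x,R)$ has $n\ge cR^{-1/2}$ disjoint images under
rotations about the axis, and $|f|$ has the same integral over each of them. The first
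inequality of \eqref{weak}, applied to $f$ on their union, gives
\[
\int_{B(x,R)}|f|\le\frac{CA(nR^3)^{2/3}}{n}\le CAR^{2+1/6}.
\]
The two cases together prove \eqref{mlog}.

\end{document}
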